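\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Banach--Mazur Distance to the Polar Body Has Linear Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi_n$ be the largest affine Banach--Mazur distance between a convex body in $\R^n$ and its polar, where the center of polarity is chosen to make the distance as small as possible. We determine the order of $\Pi_n$ by proving $\Pi_n\ge n/73$ with an explicit polytope. This matches the upper bound $9.6n$ of Song and Zhang~\cite{sz26} up to a constant factor. For centrally symmetric bodies the distance to the polar is at most $n^{5/6}$ times a power of $\log n$~\cite{bm86}, so symmetry changes the exponent in this problem. The same method determines, up to constant factors, the distance between any two joins built from a fixed finite list of polytopes.
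\end{abstract}

\section{Introduction}

For convex bodies $K,L\subset\R^n$, the affine Banach--Mazur distance $\dBM(K,L)$ is the infimum of the numbers $\lambda\ge1$ such that $U\subseteq V\subseteq\lambda U$ for some invertible affine images $U$ of $K$ and $V$ of $L$. Its supremum over all pairs is the diameter $D_n$. The polar of $K$ with respect to an interior point $z$ is
\[
 (K-z)^\circ:=\{y\in\R^n: y^\top(x-z)\le1\text{ for all }x\in K\}.
\]
The affine type of the polar depends on $z$, so we allow the best center and set
\[
 \Pi_n:=\sup_K\ \inf_{z\in\inte K}\dBM\bigl(K,(K-z)^\circ\bigr).
\]
We ask how far polarity can move a convex body, that is, how $\Pi_n$ grows with $n$.

For centrally symmetric bodies and $z=0$, this is the question of how far a normed space can be from its dual. John's theorem~\cite{joh48} gives the upper bound $n$, and Gluskin~\cite{glu81} showed that two independent random symmetric bodies can be at distance of that order. A body and its polar cannot: Bourgain and Milman~\cite{bm86} proved in 1986 that their distance is $O(n^{5/6}\log^\beta n)$ for an absolute constant $\beta$. See~\cite{dual26} for recent work on the symmetric problem. The cube and the cross-polytope are at distance of order $\sqrt n$; see~\cite{tj89}.

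Without symmetry, upper bounds on $\Pi_n$ come from the diameter. After work of Rudelson~\cite{rud00}, Bizeul and Klartag~\cite{bk25}, and Bizeul~\cite{biz26}, Song and Zhang~\cite{sz26} proved $D_n\le9.6n$. Thus the diameter has the same order with and without symmetry, and one might expect the theorem of Bourgain and Milman to extend as well. The two classical sources of linear distances do not contradict this. Gluskin's argument needs two independent bodies. Comparing measures of asymmetry, as one does for the simplex and the ball, fails because $-K\subseteq sK$ is equivalent to $-K^\circ\subseteq sK^\circ$.

\subsection{Our results}

We show that the theorem of Bourgain and Milman fails for general bodies by the largest possible margin.

\begin{theorem}[Main result, informal version of Theorem~\ref{thm:main}]\label{thm:main_informal}
For every $n\ge2$, we have $n/73\le\Pi_n\le9.6n$.
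\end{theorem}

The lower bound is new, and the upper bound is the theorem of~\cite{sz26}. Our example is a join of cross-polytopes, where the join $K_1*\cdots*K_k$ is the convex hull of copies of the $K_j$ placed in independent affine subspaces.

\begin{table}[!ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Year & Author & Reference & Bodies & Upper/lower bound\\ \hline
1948 & John & \cite{joh48} & symmetric & $O(n)$\\
1986 & Bourgain and Milman & \cite{bm86} & symmetric & $O(n^{5/6}\log^\beta n)$\\
2000 & Rudelson & \cite{rud00} & arbitrary & $O(n^{4/3}\log^9 n)$\\
2025 & Bizeul and Klartag & \cite{bk25} & arbitrary & $O(n\log^4 n)$\\
2026 & Bizeul & \cite{biz26} & arbitrary & $O(n\log n)$\\
2026 & Song and Zhang & \cite{sz26} & arbitrary & $O(n)$\\
2026 & This paper & Theorem~\ref{thm:main_informal} & arbitrary & $\Omega(n)$\\ \hline
\end{tabular}
\caption{Some bounds on the largest distance between a convex body and its polar.}
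\end{table}

The proof gives a general way to bound the distance between joins from below. For polytopes, it loses only a constant factor.

\begin{theorem}[Joins of polytopes, informal version of Theorem~\ref{thm:joins}]\label{thm:joins_informal}
Fix finitely many pairwise projectively inequivalent polytopes $P_1,\dots,P_r$, none of which is a join. Let $K_a$ be the join of $a_\ell$ copies of $P_\ell$ for $\ell=1,\dots,r$. If $K_a$ and $K_b$ have the same dimension, then
\[
 \dBM(K_a,K_b)=\Theta\bigl(1+\|a-b\|_1\bigr),
\]
where the implied constants depend only on $P_1,\dots,P_r$.
\end{theorem}

For instance, the join of $k$ squares and the join of $k$ regular pentagons are at a distance proportional to their dimension $3k-1$. We also obtain bodies of Minkowski asymmetry at most $s$ whose distance to every polar is at least $\sqrt{ns}/105$ (Theorem~\ref{thm:asymmetry}). Finally, we find new pairs at distance $(1-o(1))n$: the simplex and any join of $o(n)$ symmetric bodies (Theorem~\ref{thm:simplex}).

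Song and Zhang ask for the right constant in $D_n=\Theta(n)$. We do not answer that question, and nothing here improves the bounds $n\le D_n\le9.6n$.

Our approach is to pass to cones and to write a perturbation of the identity, on each summand separately, as a sum of maps that factor through the other cone. Testing such a sum against the trace is the idea behind Tomczak-Jaegermann's weak distance~\cite{tj84}. The additional point is that all summands share one translation vector, so their costs add. Lemma~\ref{lem:trace} adapts the classical use of Khintchine's inequality for the cube and the cross-polytope. Lemma~\ref{lem:defect} is a quantitative polyhedral form of a theorem of Loewy and Schneider~\cite{ls75}, and Lemma~\ref{lem:limit} is in the spirit of Benz\'ecri's study of projective limits~\cite{ben60}. Exact distances between certain pyramids, which are joins with a point, were found by Grundbacher and Kobos~\cite{gk26}.

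\section{Preliminaries}

For a vector $t$ and a linear functional $u$, let $t\otimes u$ be the map $x\mapsto u(x)t$. Its trace is $u(t)$. We write $B_1^M$ for the $M$-dimensional cross-polytope and $a_+:=\max\{a,0\}$. A point counts as a convex body of dimension zero.

\begin{definition}[Admissible ratios]
A number $\lambda\ge1$ is admissible for $(K,L)$ if $U\subseteq V\subseteq\lambda U$ for some invertible affine images $U$ of $K$ and $V$ of $L$. Thus $\dBM(K,L)$ is the infimum of the admissible numbers.
\end{definition}

We work with cones, because they turn affine maps into linear maps and joins into direct sums.

\begin{definition}[Cones, bases and joins]\label{def:cones}
A cone is a closed convex cone $C$ in a finite-dimensional real vector space that has nonempty interior and contains no line. Its dual $C^*$ consists of the linear functionals that are nonnegative on $C$. A linear map is positive from $C$ to $C'$ if it maps $C$ into $C'$.

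For $u\in\inte C^*$, the base of $(C,u)$ is $\{x\in C:u(x)=1\}$. The pair $(C,u)$ represents $K$ if its base is affinely equivalent to $K$. If $(C_j,u_j)$ represents $K_j$ for $1\le j\le k$, then the join $K_1*\cdots*K_k$ is the base of $(\bigoplus_jC_j,\sum_ju_j)$. Its dimension is $\sum_j(\dim K_j+1)-1$.
\end{definition}

The standard representation of $K\subset\R^n$ is $\{(\rho,\rho x):\rho\ge0,\ x\in K\}$ with $u(\rho,x):=\rho$. An affine equivalence between two bases extends to a linear isomorphism of the cones that matches their functionals. Hence the choice of representation never matters.

Changing the center of polarity changes the base of the dual cone but leaves the cone itself fixed.

\begin{fact}[Polars]\label{fac:polar}
Let $K$ be the base of $(C,u)$ and let $z$ be in the relative interior of $K$. Then $(K-z)^\circ$ is represented by $C^*$ with the functional $f\mapsto f(z)$.
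\end{fact}
\begin{proof}
The elements $f\in C^*$ with $f(z)=1$ correspond to the affine functions that are nonnegative on $K$ and equal to one at $z$. These are the functions $x\mapsto1-y^\top(x-z)$ with $y\in(K-z)^\circ$.
\end{proof}

We next restate the distance in this language.

\begin{lemma}[Distance in terms of cones]\label{lem:cone_distance}
Let $(C,u)$ and $(C',u')$ represent $K$ and $L$. A number $\lambda\ge1$ is admissible for $(K,L)$ if and only if there are an invertible linear map $A$ and a vector $t\in C$ such that
\[
 AC\subseteq C',\qquad u'\circ A=u,\qquad u(t)=\lambda-1,\qquad (A^{-1}+t\otimes u')\,C'\subseteq C .
\]
\end{lemma}
\begin{proof}
Suppose $U\subseteq V\subseteq\lambda U$. Use the standard representations of $U$ and $V$, and take $A:=I$ and $t:=(\lambda-1,0)$. If $\lambda>1$, iterating $\lambda^{-1}U\subseteq U$ gives $0\in U$. Thus $t\in C$ in all cases. For $y\in V$, the map $I+t\otimes u'$ sends $(1,y)$ to $\lambda(1,y/\lambda)\in C$.

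Conversely, identify the two spaces by $A$, so that $u'=u$ and the bases satisfy $K\subseteq L$. Write $t=(\lambda-1)z$ with $z\in K$. For $y\in L$ we have $(y+t)/\lambda\in K$, which says $y-z\in\lambda(K-z)$. Hence $K-z\subseteq L-z\subseteq\lambda(K-z)$.
\end{proof}

Mapping each summand separately gives an upper bound for joins.

\begin{lemma}[Upper bound for joins]\label{lem:join_upper}
If $\dim K_j=\dim L_j$ for $j=1,2$, then
\[
 \dBM(K_1*K_2,L_1*L_2)-1\le\bigl(\dBM(K_1,L_1)-1\bigr)+\bigl(\dBM(K_2,L_2)-1\bigr).
\]
\end{lemma}
\begin{proof}
Let $\lambda_j$ be admissible for $(K_j,L_j)$, and take $A_j,t_j$ from Lemma~\ref{lem:cone_distance}. Set $A:=A_1\oplus A_2$ and $t:=t_1+t_2$. For $y\in C_1'$, the vector $A^{-1}y+u'(y)t$ is the sum of $A_1^{-1}y+u_1'(y)t_1\in C_1$ and $u_1'(y)t_2\in C_2$. The same argument applies to $y\in C_2'$. By Lemma~\ref{lem:cone_distance}, the number $\lambda_1+\lambda_2-1$ is admissible for the joins.
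\end{proof}

The Minkowski asymmetry $s(K)$ is the least $s$ for which a translate of $-K$ lies in $sK$.

\begin{fact}[Asymmetry of a join]\label{fac:asymmetry}
A join of $k$ centrally symmetric bodies of positive dimension has asymmetry $2k-1$.
\end{fact}
\begin{proof}
Let the join $K$ be the base of $(C,u)$. A translate of $-K$ lies in $sK$ if and only if some $t$ with $u(t)=s+1$ satisfies $t-K\subseteq C$. Each summand has the form $C_j=\{(x_0,x):\|x\|\le x_0\}$ for some norm, with $u_j(x_0,x)=x_0$. The condition $t-K\subseteq C$ forces $t_j-(1,x)\in C_j$ whenever $\|x\|\le1$, and hence $u_j(t_j)\ge2$. The choice $t_j:=(2,0)$ for all $j$ satisfies the condition.
\end{proof}

We use two results from the literature. The first is Khintchine's inequality with its optimal constant.

\begin{lemma}[Szarek~\cite{sza76}]\label{lem:khintchine}
Let $\sigma_1,\dots,\sigma_M$ be independent uniform signs. For real numbers $c_1,\dots,c_M$, we have $(\sum_lc_l^2)^{1/2}\le\sqrt2\,\E|\sum_l\sigma_lc_l|$.
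\end{lemma}

The second supplies the upper bounds in Theorems~\ref{thm:main_informal} and~\ref{thm:joins_informal}. None of our lower bounds depends on it.

\begin{theorem}[Song and Zhang~\cite{sz26}]\label{thm:sz}
For $n\ge2$, any convex bodies $K,L\subset\R^n$ satisfy $\dBM(K,L)\le9.6n$.
\end{theorem}

\section{A lower bound for the distance to the polar}

This section is devoted to the following theorem.

\begin{theorem}[Main result, formal version of Theorem~\ref{thm:main_informal}]\label{thm:main}
For every $n\ge2$ there is a polytope $K\subset\R^n$ with at most $2(n+1)$ vertices such that
\[
 \dBM\bigl(K,(K-z)^\circ\bigr)\ge\frac n{73}\qquad\text{for every }z\in\inte K .
\]
Consequently $n/73\le\Pi_n\le9.6n$.
\end{theorem}

\subsection{Splitting the dilation among the summands}

We first show that an admissible ratio $\lambda$ between two joins gives one identity on each summand. The error terms in these identities have total trace $\lambda-1$.

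\begin{lemma}[Factorization through the summands]\label{lem:factorization}
Let $K$ and $L$ be represented by $(\bigoplus_jC_j,\sum_ju_j)$ and $(\bigoplus_iC_i',\sum_iu_i')$, and let $\lambda$ be admissible for $(K,L)$. There are maps $A_{ij}$ positive from $C_j$ to $C_i'$, maps $B_{ji}$ positive from $C_i'$ to $C_j$, and vectors $t_j\in C_j$ and $t_i'\in C_i'$ such that
\begin{align}
 \sum_iB_{ji}A_{ij}&=I+t_j\otimes u_j\qquad\text{for every }j,\label{eq:row}\\
 \sum_jA_{ij}B_{ji}&=I+t_i'\otimes u_i'\qquad\text{for every }i,\label{eq:column}\\
 \sum_ju_j(t_j)&=\sum_iu_i'(t_i')=\lambda-1.\label{eq:budget}
\end{align}
\end{lemma}
\begin{proof}
Write $u:=\sum_ju_j$ and $u':=\sum_iu_i'$. Take $A$ and $t$ from Lemma~\ref{lem:cone_distance}, and set $B:=A^{-1}+t\otimes u'$ and $t':=At$. Then
\[
 BA=I+t\otimes u,\qquad AB=I+t'\otimes u',
\]
where the first identity uses $u'\circ A=u$ and the second uses the definition of $t'$. Let $A_{ij}$ and $B_{ji}$ be the blocks of $A$ and $B$, and let $t_j$ and $t_i'$ be the components of $t$ and $t'$. The inclusion of a summand and the projection onto a summand are positive. Hence all blocks are positive, $t_j\in C_j$, and $t_i'\in C_i'$. The diagonal blocks of the two identities are Eqs.~\eqref{eq:row} and~\eqref{eq:column}. Eq.~\eqref{eq:budget} follows from $u'(t')=u(t)=\lambda-1$.
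\end{proof}

\subsection{A trace inequality}

To use Eq.~\eqref{eq:row}, we need a linear inequality that holds for every product $B_{ji}A_{ij}$ and fails for the identity. We find one for maps of the cone over a cross-polytope that factor through the cone over a cube.

\begin{definition}[The two cones]
For $M\ge0$, index the coordinates of $\R^{1+M}$ by $0,1,\dots,M$, with standard basis $e_0,\dots,e_M$. Set
\[
 \Gamma_M:=\Bigl\{x:\sum_{l=1}^M|x_l|\le x_0\Bigr\},\qquad
 \Gamma_M^*:=\{y:y_0\ge0\text{ and }|y_l|\le y_0\text{ for }1\le l\le M\}.
\]
These cones are dual to each other under the standard inner product. With the functional $x\mapsto x_0$, the cone $\Gamma_M$ represents $B_1^M$. Both $\Gamma_0$ and $\Gamma_0^*$ are half-lines.
\end{definition}

A positive map may send the center of the cross-polytope close to any face of the cube. We therefore measure vectors in a weighted $\ell_1$ seminorm adapted to the image of the center.

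\begin{lemma}[Trace inequality]\label{lem:trace}
Let $M\ge1$ and $N\ge0$. Let $A$ be positive from $\Gamma_M$ to $\Gamma_N^*$, and let $B$ be positive from $\Gamma_N^*$ to $\Gamma_M$. Then the matrix $X:=BA$ satisfies
\[
 \sum_{l=1}^MX_{ll}\le3\sqrt{2M}\,X_{00}.
\]
\end{lemma}
\begin{proof}
For $1\le l\le M$, set
\[
 p:=Ae_0,\qquad v_l:=Ae_l,\qquad q:=B^\top e_0,\qquad w_l:=B^\top e_l .
\]
Then $X_{00}=q^\top p$ and $X_{ll}=w_l^\top v_l$. The map $B^\top$ is positive from $\Gamma_M^*$ to $\Gamma_N$. Since $e_0\pm e_l\in\Gamma_M$ and $e_0+\sum_l\sigma_le_l\in\Gamma_M^*$, we have
\begin{equation}\label{eq:membership}
 p\pm v_l\in\Gamma_N^*,\qquad q+\sum_{l=1}^M\sigma_lw_l\in\Gamma_N\quad\text{for all }\sigma\in\{-1,1\}^M .
\end{equation}
Changing the signs of some of the coordinates $1,\dots,N$ preserves $\Gamma_N$, $\Gamma_N^*$ and all inner products. We may therefore assume $0\le p_i\le p_0$ for $1\le i\le N$. For $\eta\in\R^{1+N}$, define
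\[
 \varphi_0(\eta):=p_0\sum_{i=0}^N\eta_i,\qquad
 \varphi_i(\eta):=(p_0-p_i)\eta_i\quad(1\le i\le N),\qquad
 \|\eta\|:=\sum_{i=0}^N|\varphi_i(\eta)| .
\]

We first show that this seminorm controls pairings with each $v:=v_l$. The functionals $y\mapsto y_0$ and $y\mapsto y_0-y_i$ are nonnegative on $\Gamma_N^*$. Applying them to $p\pm v$ gives $|v_0|\le p_0$ and $|v_0-v_i|\le p_0-p_i$, where subscripts now denote the coordinates of $v$. Hence
\begin{equation}\label{eq:pairing}
 \eta^\top v=v_0\sum_{i=0}^N\eta_i-\sum_{i=1}^N(v_0-v_i)\eta_i\le\|\eta\|,
\end{equation}
where the first step regroups the inner product and the second uses these two bounds.

Next we bound the seminorm on $\Gamma_N$. This cone is generated by $e_0$ and the vectors $e_0\pm e_i$, and
\[
 \|e_0\|=p_0,\qquad \|e_0-e_i\|=p_0-p_i,\qquad \|e_0+e_i\|=3p_0-p_i\le3(p_0+p_i).
\]
Thus $\|\eta\|\le3p^\top\eta$ for each generator, and by the triangle inequality for every $\eta\in\Gamma_N$. For $w:=\sum_l\sigma_lw_l$, we obtain
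\begin{equation}\label{eq:signs}
 \|w\|\le\tfrac12\|q+w\|+\tfrac12\|q-w\|\le3p^\top q,
\end{equation}
where the first step is the triangle inequality and the second uses $q\pm w\in\Gamma_N$ from Eq.~\eqref{eq:membership}.

Finally, averaging over independent uniform signs gives
\[
 \sum_{l=1}^Mw_l^\top v_l
 \le\sum_{i=0}^N\sum_{l=1}^M|\varphi_i(w_l)|
 \le\sqrt{2M}\sum_{i=0}^N\E\Bigl|\sum_{l=1}^M\sigma_l\varphi_i(w_l)\Bigr|
 =\sqrt{2M}\,\E\Bigl\|\sum_{l=1}^M\sigma_lw_l\Bigr\|
 \le3\sqrt{2M}\,p^\top q,
\]
where the first step is Eq.~\eqref{eq:pairing}, the second applies the Cauchy--Schwarz inequality and Lemma~\ref{lem:khintchine} for each $i$, the third uses the linearity of $\varphi_i$, and the last is Eq.~\eqref{eq:signs}.
\end{proof}

Lemma~\ref{lem:trace} does not involve a choice of base for $\Gamma_N^*$. This is why the next bound holds for every center of polarity.

\begin{lemma}[Joins of cross-polytopes]\label{lem:cross}
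Let $M_1,\dots,M_k\ge0$ and $K:=B_1^{M_1}*\cdots*B_1^{M_k}$. For every interior point $z$ of $K$,
\[
 \dBM\bigl(K,(K-z)^\circ\bigr)\ge1+\sum_{j=1}^k\bigl(\sqrt{M_j/18}-1\bigr)_+ .
\]
\end{lemma}
\begin{proof}
The body $K$ is represented by $\bigoplus_j\Gamma_{M_j}$ with $u_j(x)=x_0$. By Fact~\ref{fac:polar}, its polar is represented by $\bigoplus_i\Gamma_{M_i}^*$ with some functional. Let $\lambda$ be admissible and apply Lemma~\ref{lem:factorization}.

Fix $j$ with $M_j\ge1$. The inequality of Lemma~\ref{lem:trace} is linear in $X$ and holds for every term on the left of Eq.~\eqref{eq:row}. It therefore holds for $X:=I+t_j\otimes u_j$. The matrix $t_j\otimes u_j$ vanishes outside column $0$, so $X_{00}=1+u_j(t_j)$ and $X_{ll}=1$ for $l\ge1$. Consequently
\[
 M_j\le3\sqrt{2M_j}\,\bigl(1+u_j(t_j)\bigr),
\]
which says $u_j(t_j)\ge\sqrt{M_j/18}-1$. We also have $u_j(t_j)\ge0$ for every $j$, because $t_j\in\Gamma_{M_j}$. Summing over $j$ and using Eq.~\eqref{eq:budget} proves the claim.
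\end{proof}

\subsection{Proof of the main theorem}

We choose the dimension of the cross-polytopes so that each one contributes exactly one to the sum in Lemma~\ref{lem:cross}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n+1=73k+r$ with $0\le r\le72$. Let $K$ be the join of $k$ copies of $B_1^{72}$ and $r$ points. It has dimension $n$ and $144k+r\le2(n+1)$ vertices. For every $z\in\inte K$,
\[
 \dBM\bigl(K,(K-z)^\circ\bigr)\ge1+k\bigl(\sqrt{72/18}-1\bigr)=1+k\ge\frac n{73},
\]
where the first step is Lemma~\ref{lem:cross}, the second evaluates the square root, and the third uses $r\le72$. Theorem~\ref{thm:sz} gives the upper bound on $\Pi_n$.
\end{proof}

\subsection{Two further consequences}

Using fewer and larger cross-polytopes interpolates between the order $\sqrt n$ for the cross-polytope and the order $n$ in Theorem~\ref{thm:main}.

\begin{theorem}[Prescribed asymmetry]\label{thm:asymmetry}
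For $n\ge2$ and $1\le s\le n$, there is a polytope $K\subset\R^n$ with $s(K)\le s$ such that $\dBM(K,(K-z)^\circ)\ge\sqrt{ns}/105$ for every $z\in\inte K$.
\end{theorem}
\begin{proof}
For $n\le71$ the claimed bound is less than one, and $K:=B_1^n$ suffices. For $n\ge72$, set
\[
 k:=\min\bigl\{\lfloor(s+1)/2\rfloor,\ \lfloor(n+1)/73\rfloor\bigr\}.
\]
Then $k\ge1$ and $k\ge\min\{s/3,(n+1)/146\}\ge s/146$. Choose integers $M_1,\dots,M_k$ that differ by at most one and satisfy $\sum_j(M_j+1)=n+1$. Since $(n+1)/k\ge73$, we have $M_j\ge72$ and $M_j\ge(n+1)/k-2\ge71n/(73k)$. The join $K$ of the bodies $B_1^{M_j}$ has asymmetry $2k-1\le s$ by Fact~\ref{fac:asymmetry}. Moreover,
\[
 \dBM\bigl(K,(K-z)^\circ\bigr)\ge\sum_{j=1}^k\sqrt{M_j/72}\ge\sqrt{nk/75}\ge\sqrt{ns}/105,
\]
where the first step uses Lemma~\ref{lem:cross} and $M_j\ge72$, the second uses $M_j\ge71n/(73k)$, and the third uses $k\ge s/146$ and $75\cdot146\le105^2$.
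\end{proof}

We do not know whether $\sqrt{ns}$ is the right order for intermediate values of $s$.

When the second body is a simplex, all of its summands are half-lines, and the trace inequality holds with constant one.

\begin{theorem}[Distance to the simplex]\label{thm:simplex}
Let $K\subset\R^n$ be a join of $k$ centrally symmetric bodies of positive dimension, and let $\Delta$ be an $n$-simplex. Then $\dBM(K,\Delta)\ge n+2-2k$.
\end{theorem}
\begin{proof}
Represent the $j$th body, of dimension $M_j$, by $C_j=\{(x_0,x):\|x\|\le x_0\}$. Represent $\Delta$ by a direct sum of half-lines. Let $\lambda$ be admissible and apply Lemma~\ref{lem:factorization}. Each term on the left of Eq.~\eqref{eq:row} has the form $X=(x_0,x)\otimes(f_0,f)$ with $\|x\|\le x_0$ and $\|f\|_*\le f_0$. Hence $\sum_{l\ge1}X_{ll}=f(x)\le f_0x_0=X_{00}$. Summing these inequalities gives $M_j\le1+u_j(t_j)$. Therefore
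\[
 \lambda\ge1+\sum_{j=1}^k(M_j-1)=n+2-2k,
\]
where the first step uses Eq.~\eqref{eq:budget} and the second uses $\sum_j(M_j+1)=n+1$.
\end{proof}

Lassak~\cite{las11} proved that $\dBM(K,\Delta)\le n+2$ for every convex body $K\subset\R^n$, so Theorem~\ref{thm:simplex} is asymptotically sharp whenever $k=o(n)$. By Fact~\ref{fac:asymmetry}, comparing asymmetries gives only $n/(2k-1)$ for these pairs.

\section{The distance between joins of polytopes}

A cone is indecomposable if it is not a direct sum of two nonzero cones. Equivalently, its bases are not joins of two bodies. Two polytopes are projectively equivalent if their cones are linearly isomorphic. In this section we prove the following theorem.

\begin{theorem}[Joins of polytopes, formal version of Theorem~\ref{thm:joins_informal}]\label{thm:joins}
Let $P_1,\dots,P_r$ be polytopes whose cones are indecomposable and pairwise non-isomorphic. For nonzero $a\in\mathbb Z_{\ge0}^r$, let $K_a$ be the join of $a_\ell$ copies of $P_\ell$ for $1\le\ell\le r$. There are constants $c,c'>0$, depending only on $P_1,\dots,P_r$, such that
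\[
 1+c\,\|a-b\|_1\le\dBM(K_a,K_b)\le1+c'\,\|a-b\|_1
\]
whenever $\dim K_a=\dim K_b$.
\end{theorem}

\subsection{Positive maps close to the identity}

We introduce a linear functional that measures how far a positive map is from a multiple of the identity.

\begin{definition}[Defect]
For a polyhedral cone $C$, fix one generator for each extreme ray of $C$ and of $C^*$. Call these finite sets $\mathcal V$ and $\mathcal F$. For a linear map $X$ on the span of $C$, define
\[
 \delta_C(X):=\sum_{\substack{v\in\mathcal V,\ f\in\mathcal F\\ f(v)=0}}f(Xv).
\]
Then $\delta_C$ is linear, $\delta_C(I)=0$, and $\delta_C(X)\ge0$ whenever $X$ is positive from $C$ to $C$.
\end{definition}

\begin{lemma}[Maps of small defect]\label{lem:defect}
Let $C$ be an indecomposable polyhedral cone, and fix a norm on linear maps. There is a constant $\gamma$ such that every positive map $X$ from $C$ to $C$ satisfies $\|X-\theta I\|\le\gamma\,\delta_C(X)$ for some $\theta\ge0$.
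\end{lemma}
\begin{proof}
Suppose first that $X$ is positive and $\delta_C(X)=0$. For $v\in\mathcal V$, every $f\in\mathcal F$ that vanishes at $v$ also vanishes at $Xv$. The common kernel of these functionals is the line through $v$, so $v$ is an eigenvector of $X$ with a nonnegative eigenvalue. Eigenspaces for distinct eigenvalues are independent. Grouping $\mathcal V$ by eigenvalue therefore writes $C$ as a direct sum. Since $C$ is indecomposable, $X$ is a nonnegative multiple of $I$.

The positive maps are defined by the finitely many inequalities $f(Xv)\ge0$, so they form a finitely generated cone. Take as generators $I$ and maps $X_1,\dots,X_N$ that are not multiples of $I$. The previous paragraph gives $\delta_C(X_h)>0$ for every $h$. Write $X=\theta I+\sum_h\mu_hX_h$ with nonnegative coefficients. The claim follows with $\gamma:=\max_h\|X_h\|/\delta_C(X_h)$, or with $\gamma:=0$ if $N=0$.
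\end{proof}

A sequence of factorizations of maps close to $I$ could degenerate, with unbounded factors. We show that indecomposability prevents this.

\begin{lemma}[Limits of factorizations]\label{lem:limit}
Let $C$ and $C'$ be polyhedral cones of the same dimension, with $C$ indecomposable. Let $A_\nu$ be positive from $C$ to $C'$ and let $B_\nu$ be positive from $C'$ to $C$. If $B_\nu A_\nu\to I$, then $C$ and $C'$ are linearly isomorphic.
\end{lemma}
\begin{proof}
Set $X_\nu:=B_\nu A_\nu$. For large $\nu$ the maps $X_\nu$ and $A_\nu$ are invertible, and
\begin{equation}\label{eq:sandwich}
 C\subseteq A_\nu^{-1}C'\subseteq X_\nu^{-1}C,\qquad X_\nu^\top C^*\subseteq A_\nu^\top(C')^*\subseteq C^*,
\end{equation}
where the first chain uses positivity and the second is its dual.

Fix $u\in\inte C^*$. By Eq.~\eqref{eq:sandwich}, the bases of $(A_\nu^{-1}C',u)$ converge to the base of $(C,u)$ in the Hausdorff metric. Their vertices are labeled by the finitely many extreme rays of $C'$. Along a subsequence all of these vertices converge. The convex hull of the limits is the base of $C$, so every vertex of that base is among the limits. The same reasoning applies to the dual cones. Thus for each $v\in\mathcal V$ and $f\in\mathcal F$ there are fixed $v'\in C'$ and $f'\in(C')^*$, and positive numbers $\alpha_\nu(v)$ and $\beta_\nu(f)$, such that
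\begin{equation}\label{eq:limits}
 \alpha_\nu(v)A_\nu^{-1}v'\to v,\qquad \beta_\nu(f)A_\nu^\top f'\to f .
\end{equation}
Pairing the two limits gives $\alpha_\nu(v)\beta_\nu(f)f'(v')\to f(v)$. Hence $\alpha_\nu(v)\beta_\nu(f)$ has a finite positive limit whenever $f(v)>0$.

Consider the bipartite graph on $\mathcal V\cup\mathcal F$ that has an edge between $v$ and $f$ when $f(v)>0$. It has no isolated vertices, and we claim that it is connected. For a component $G$, let $E_G$ be the span of $\mathcal V\cap G$. Every $f\in\mathcal F\setminus G$ vanishes on $E_G$. Suppose $\sum_Gx_G=0$ with $x_G\in E_G$. Then every $f\in\mathcal F\cap G$ vanishes on $x_G$ as well, so $x_G=0$. Thus the subspaces $E_G$ are independent, and indecomposability leaves only one component.

Multiply $A_\nu$ by a positive number and divide $B_\nu$ by the same number. This does not change $X_\nu$ or the products $\alpha_\nu(v)\beta_\nu(f)$, and it lets us assume $\alpha_\nu(v_0)=1$ for one fixed $v_0\in\mathcal V$. By connectivity, every $\alpha_\nu(v)$ and every $\beta_\nu(f)$ then has a finite positive limit.

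The map $A_\nu$ sends the vector $\alpha_\nu(v)A_\nu^{-1}v'$, which tends to $v$, to the convergent vector $\alpha_\nu(v)v'$. Since $\mathcal V$ contains a basis, $A_\nu$ converges to a map $A$. Applying the same argument to $(A_\nu^\top)^{-1}$ and the second limit in Eq.~\eqref{eq:limits} shows that $A_\nu^{-1}$ converges. Hence $A$ is invertible, and passing to the limit in Eq.~\eqref{eq:sandwich} gives $A^{-1}C'=C$.
\end{proof}

Together, the two lemmas show that maps between non-isomorphic summands carry little trace.

\begin{lemma}[Trace between different summands]\label{lem:mismatch}
Let $C$ and $C'$ be non-isomorphic indecomposable polyhedral cones. There is a constant $c_0$ such that
\[
 |\tr(BA)|\le c_0\bigl(\delta_C(BA)+\delta_{C'}(AB)\bigr)
\]
for all $A$ positive from $C$ to $C'$ and all $B$ positive from $C'$ to $C$.
\end{lemma}
\begin{proof}
Suppose no such constant exists. After scaling, there are positive maps $A_\nu,B_\nu$ with $|\tr(B_\nu A_\nu)|=1$ for which both defects tend to zero. Let $m$ and $m'$ be the dimensions of $C$ and $C'$. Lemma~\ref{lem:defect} and the identity $\tr(A_\nu B_\nu)=\tr(B_\nu A_\nu)$ give $B_\nu A_\nu\to I/m$ and $A_\nu B_\nu\to I/m'$. Both products are eventually invertible, so $m=m'$. Lemma~\ref{lem:limit}, applied to $A_\nu$ and $mB_\nu$, shows that $C$ and $C'$ are isomorphic. This is a contradiction.
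\end{proof}

\subsection{Proof of the two-sided estimate}

We prove the lower bound by computing the total trace on summands of each type in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:joins}]
Set $m_\ell:=\dim P_\ell+1$. Say that a summand has type $\ell$ if it represents a copy of $P_\ell$. Choose $c_0$ so that Lemma~\ref{lem:mismatch} holds for every pair of different types. By compactness of the bases, there is a constant $c_1$ such that $\delta_C(t\otimes u)\le c_1u(t)$ for each of the $r$ pairs $(C,u)$ and all $t\in C$.

Let $\lambda$ be admissible for $(K_a,K_b)$. Apply Lemma~\ref{lem:factorization} and set $\tau_{ji}:=\tr(B_{ji}A_{ij})=\tr(A_{ij}B_{ji})$. Let $S$ be the sum of $|\tau_{ji}|$ over the pairs $(j,i)$ of different types. Then
\begin{align*}
 S&\le c_0\sum_{j,i}\bigl(\delta_{C_j}(B_{ji}A_{ij})+\delta_{C_i'}(A_{ij}B_{ji})\bigr)\\
 &=c_0\sum_j\delta_{C_j}(t_j\otimes u_j)+c_0\sum_i\delta_{C_i'}(t_i'\otimes u_i')\\
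 &\le2c_0c_1(\lambda-1),
\end{align*}
where the first step uses Lemma~\ref{lem:mismatch} and the nonnegativity of the defects, the second uses Eqs.~\eqref{eq:row} and~\eqref{eq:column} with $\delta_C(I)=0$, and the third uses the choice of $c_1$ and Eq.~\eqref{eq:budget}.

Take traces in Eqs.~\eqref{eq:row} and~\eqref{eq:column}, and sum over the summands of type $\ell$. This gives
\[
 a_\ell m_\ell+\sum_{j\text{ of type }\ell}u_j(t_j)=\sum_{j\text{ of type }\ell}\ \sum_i\tau_{ji},\qquad
 b_\ell m_\ell+\sum_{i\text{ of type }\ell}u_i'(t_i')=\sum_{i\text{ of type }\ell}\ \sum_j\tau_{ji}.
\]
When we subtract these equations, the terms with $i$ and $j$ both of type $\ell$ cancel. Each pair of different types occurs for exactly two values of $\ell$. Therefore
\[
 \|a-b\|_1\le\sum_{\ell=1}^rm_\ell|a_\ell-b_\ell|\le2(\lambda-1)+2S\le(2+4c_0c_1)(\lambda-1),
\]
where the first step uses $m_\ell\ge1$, the second uses the subtracted equations and Eq.~\eqref{eq:budget}, and the third uses the bound on $S$. This proves the lower bound with $c:=1/(2+4c_0c_1)$.

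For the upper bound we may assume $a\ne b$. Let $e$ be the coordinatewise minimum of $a$ and $b$. Since $\dim K_a=\dim K_b$, the vectors $a-e$ and $b-e$ are both nonzero, and $K_{a-e}$ and $K_{b-e}$ have a common dimension $n'\le\|a-b\|_1\max_\ell m_\ell$. If $e\ne0$, then $K_a=K_e*K_{a-e}$ and $K_b=K_e*K_{b-e}$. In all cases,
\[
 \dBM(K_a,K_b)\le\dBM(K_{a-e},K_{b-e})\le1+9.6n',
\]
where the first step uses Lemma~\ref{lem:join_upper}, and the second uses Theorem~\ref{thm:sz} for $n'\ge2$ and is trivial for $n'\le1$. The upper bound follows with $c':=9.6\max_\ell m_\ell$.
\end{proof}

\section*{AI Disclosure}

This paper was written by Claude, an AI system. Its proofs use no computer calculation and have not been formalized.

\end{document}
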